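\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{Pr}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Pconv}{\mathcal{P}_{\mathrm{conv}}}
\newcommand{\Psymm}{\mathcal{P}_{\mathrm{symm}}}
\newcommand{\Mix}{\mathrm{Mix}(\Psymm)}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
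\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\NormTest}{\textsc{Norm-Test}}
\newcommand{\PairTest}{\textsc{Pair-Test}}

\title{Testing Convex Truncation via Total Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of De, Nadimpalli, and Servedio that convex truncation of $N(0,I_n)$ can be detected from $O(n/\eps^2)$ samples in $O(n^2/\eps^2)$ time, whenever the truncation moves the distribution by at least $\eps$ in total variation distance. The proof covers both of their settings:
\begin{enumerate}
\item truncation by an arbitrary \emph{convex set}, and
\item truncation by an arbitrary \emph{mixture of symmetric convex sets}.
\end{enumerate}
Both follow from one inequality: conditioning on a convex set that misses $\eps$ of the Gaussian mass lowers the trace of the covariance matrix by at least $\eps/(8\pi)$. We prove it using rotation invariance, integration by parts, and Markov's inequality. The argument needs no isoperimetric theorem, no $S$-inequality, no form of the Brascamp--Lieb or Pr\'ekopa--Leindler inequality, and no mean-testing subroutine. Our test for general convex sets also works when the mean of the Gaussian is unknown.
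\end{abstract}

\section{Introduction}\label{sec:intro}

A data set is \emph{truncated} if every point falling outside some set was discarded before the data was seen. Inference from such data is a classical topic in statistics, and its high-dimensional algorithmic side has been developed over the past decade, beginning with \cite{DGTZ18,KTZ19}. Before attempting inference, one may want to know whether any truncation has occurred.

De, Nadimpalli, and Servedio \cite{DNS25} studied this question for the standard normal distribution $N(0,I_n)$ and an unknown convex truncation set. They showed that $O(n)$ samples suffice, far fewer than are known to suffice for learning the set. Their algorithms are simple, but the analysis draws on several substantial theorems from the geometry of Gaussian space (see Section~\ref{sec:related}). In this paper we prove the same guarantees from first principles.

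\subsection{Our Results}

We reprove all the algorithmic results of \cite{DNS25}, with the same dependence on $n$ and $\eps$. The first statement includes a single symmetric convex set as a special case.

\begin{theorem}[Mixtures of symmetric convex truncations, informal statement]\label{thm:mix-informal}
With $O(n/\eps^2)$ samples and $O(n^2/\eps^2)$ time, the algorithm \NormTest{} tells $N(0,I_n)$ apart from every mixture of symmetric convex truncations that is $\eps$-far from it in total variation distance.
\end{theorem}

\NormTest{} is the algorithm of \cite{DNS25} for this problem: it checks whether the average squared length of the samples is noticeably below $n$. For general convex sets, \cite{DNS25} combine it with a separate test on the mean. We instead run it on differences of pairs of samples.

\begin{theorem}[General convex truncations, informal statement]\label{thm:convex-informal}
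With $O(n/\eps^2)$ samples and $O(n^2/\eps^2)$ time, the algorithm \PairTest{} tells $N(0,I_n)$ apart from every convex truncation that is $\eps$-far from it in total variation distance.
\end{theorem}

Both theorems rest on the following inequality, in which $\vol$ denotes Gaussian measure. It makes no assumption on the symmetry or position of $K$.

\begin{theorem}[Convex truncation decreases total variance]\label{thm:gap}
Let $K\subseteq\R^n$ be convex with $\vol(K)>0$. Let $\bx$ be drawn from $N(0,I_n)$ conditioned on $K$, and let $\mu=\E[\bx]$. Then
\[
\Delta(K):=n-\E\big[\|\bx-\mu\|^2\big]\;\ge\;\frac{1-\vol(K)}{8\pi}.
\]
\end{theorem}

The $\Omega(n/\eps)$ sample lower bound of \cite{DNS25} is a separate result, which we do not reprove. It shows that the dependence on $n$ in Theorems~\ref{thm:mix-informal} and~\ref{thm:convex-informal} is optimal.

\subsection{Techniques}\label{sec:techniques}

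\noindent\textbf{The mean of the estimator.}
Truncating to a set far from the origin can increase $\E[\|\bx\|^2]$, which is why \cite{DNS25} need a second test. We avoid this by measuring everything from the center of mass $\mu$. Let $r$ be the distance from $\mu$ to the boundary of $K$, and consider adding Gaussian noise of magnitude about $\min\{1,r\}$ to $\bx$. Since $K$ contains the ball of radius $r$ around $\mu$, the noise changes the distribution of $\bx$ by only $O(\Delta(K))$ in total variation distance. On the other hand, the change is at least $\Omega(1-\vol(K))$. If $r$ is large, the noise replaces $\bx$ by a fresh Gaussian. If $r$ is small, half the mass of $\bx$ lies in a slab of width $2r$, and the noise spreads it out. Comparing the two bounds gives Theorem~\ref{thm:gap}.

\medskip
\noindent\textbf{The variance of the estimator.}
For a symmetric convex truncation, a one-dimensional integral gives $\E[\|\bx\|^4]\le(n+2)\E[\|\bx\|^2]$. This inequality is linear in the distribution, so it holds for mixtures too. It also handles general convex sets, because the normalized difference of two samples from any convex truncation is distributed as a mixture of symmetric convex truncations.

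\subsection{Related Work}\label{sec:related}

The closest work is \cite{DNS25}, which contains the only earlier proofs of Theorems~\ref{thm:mix-informal} and~\ref{thm:convex-informal} that we know of. Those proofs use the following results, none of which is needed here:
\begin{itemize}
\item two Poincar\'e-type inequalities for \emph{convex influence} from \cite{DNS22}, which are derived there from the $S$-inequality \cite{LO99} and the Gaussian isoperimetric theorem;
\item the Brascamp--Lieb inequality \cite{BL76};
\item a shifted form of Vempala's quantitative Brascamp--Lieb inequality \cite{Vem10}, applied to marginals by way of the Pr\'ekopa--Leindler inequality; and
\item the mean tester of Diakonikolas, Kane, and Pensia \cite{DKP23}.
\end{itemize}

Several of our ideas come from earlier work. The squared-length statistic, and the separate treatment of large and small inradius, are from \cite{DNS25}. For symmetric $K$, the quantity $\Delta(K)\vol(K)$ is a constant multiple of the total convex influence, and Theorem~\ref{thm:gap} is Proposition~23 of the full version of \cite{DNS22}, with an explicit constant. Step~1 of Lemma~\ref{lem:noise} is the rotation argument of Maurey and Pisier \cite{Pis86}; the resulting bound on noise sensitivity in terms of surface area is due to Ledoux \cite{Led94}. Step~2 is a recentered, smoothed form of the fact that total convex influence is at least inradius times Gaussian surface area (see \cite{DNS22} and \cite[Section~3.3]{NP25}). Passing to the sum and difference of two samples is a standard device, used for example by Fernique \cite{Fer70}. Lemma~\ref{lem:moment} is a routine computation; for a single symmetric convex set a sharper variance bound follows from the B-theorem \cite{CFM04}.

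Our contribution is to center the argument at $\mu$ and to choose the noise rate according to $r$. One lemma then handles every convex set, and one statistic suffices for the test.

Finally, the inradius also governs stability results for the Gaussian Poincar\'e inequality on convex sets \cite{Liv21,HLRV23}. Other recent work on truncated data concerns detecting low-degree truncation \cite{DLNS24}, testing the mean \cite{CGWY25}, and learning parameters by Gaussian integration by parts \cite{VW26}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic Notation and Background}

\paragraph{Notation.}
Random variables are set in boldface, $\|\cdot\|$ is the Euclidean norm, and a set is identified with its $0/1$ indicator function. For random vectors or their distributions, $\dtv(\bx,\by)=\sup_B|\Prob[\bx\in B]-\Prob[\by\in B]|$, where $B$ ranges over Borel sets. Running time counts arithmetic operations.

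\paragraph{Gaussian Distributions.}
Let $\varphi$ be the density of $N(0,I_n)$ and let $\vol(K)=\int_K\varphi$. When $\vol(K)>0$, the truncated distribution $N(0,I_n)|_K$ has density $K(x)\varphi(x)/\vol(K)$, and
\begin{equation}\label{eq:tv}
\dtv\big(N(0,I_n)|_K,\,N(0,I_n)\big)=1-\vol(K).
\end{equation}
We use two basic facts about independent $\bg,\bh\sim N(0,I_n)$. The first is \emph{rotation invariance}: for every $t$, the vectors
\begin{equation}\label{eq:rotation}
\bg_t:=\cos t\cdot\bg+\sin t\cdot\bh
\qquad\text{and}\qquad
\bg_t':=-\sin t\cdot\bg+\cos t\cdot\bh
\end{equation}
are independent standard Gaussians, and $(\bg,\bg_t)$ has the same distribution as $(\bg_t,\bg)$. The second is \emph{integration by parts}: $\E[\partial_iF(\bg)]=\E[\ip{\bg}{e_i}F(\bg)]$ for each standard basis vector $e_i$, whenever $F$ is $C^1$ and $F,\nabla F$ grow at most polynomially.

\paragraph{Geometry.}
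The boundary of a convex set has measure zero, so we may take all convex sets to be closed. For nonempty closed convex $K$, let $\Pi(x)$ be the point of $K$ nearest to $x$. Recall that $\Pi$ is continuous, that
\begin{equation}\label{eq:projection}
\ip{y-\Pi(x)}{x-\Pi(x)}\le0\qquad\text{for all }y\in K,
\end{equation}
and that the squared distance $\|x-\Pi(x)\|^2$ has gradient $2(x-\Pi(x))$.\footnote{As a function of $x$, the squared distance to $K$ is convex. For each $x_0$ it is bounded above by $\|x-\Pi(x_0)\|^2$, with equality at $x=x_0$. Hence it is differentiable at $x_0$, with the same gradient as this quadratic.}

\subsection{The Classes of Distributions We Consider}

Following \cite{DNS25}, $\Pconv$ consists of the distributions $N(0,I_n)|_K$ with $K$ convex, and $\Psymm$ consists of those with $K$ also symmetric, meaning $K=-K$. The class $\Mix$ consists of all mixtures, finite or infinite, of members of $\Psymm$. Each of the three classes contains $N(0,I_n)$.

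\section{Convex Truncation Decreases Total Variance}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. Fix $K$, $\bx$ and $\mu$ as in its statement. Since $\Delta(\R^n)=0$, we may assume that $K$ is closed and is not all of $\R^n$.

The point $\mu$ lies in the interior of $K$. Otherwise $K$ would lie on one side of a hyperplane through $\mu$, which is impossible because $\bx$ has a density and has mean $\mu$. Let $\mu+rv$ be a boundary point of $K$ nearest to $\mu$, where $r>0$ and $\|v\|=1$. The ball of radius $r$ around $\mu$ lies in $K$. A hyperplane supporting $K$ at $\mu+rv$ also supports this ball, so it is orthogonal to $v$. Thus
\begin{equation}\label{eq:sandwich}
\{y:\|y-\mu\|\le r\}\;\subseteq\;K\;\subseteq\;\{y:\ip{y-\mu}{v}\le r\}.
\end{equation}

\subsection{A Useful Structural Result}

The first inclusion in \eqref{eq:sandwich} limits the effect of noise on $\bx$.

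\begin{lemma}\label{lem:noise}
For $\theta\in[0,\pi/2]$, let $\bx_\theta:=\cos\theta\cdot\bx+\sin\theta\cdot\bh$, where $\bh\sim N(0,I_n)$ is independent of $\bx$. Then
\[
\dtv(\bx,\bx_\theta)\le\frac{\theta}{r}\cdot\Delta(K).
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ let $f(x):=\exp(-\lambda\|x-\Pi(x)\|^2)$. This function is $C^1$ with bounded gradient, takes values in $[0,1]$, and converges pointwise to the indicator of $K$ as $\lambda\to\infty$.

\medskip
\noindent\textbf{Step 1: Rotation.}
In the notation of \eqref{eq:rotation}, $\frac{d}{dt}\bg_t=\bg'_t$. As $\bg'_t$ is a standard Gaussian independent of $\bg_t$, and $\E|\ip{a}{\bg'_t}|\le\|a\|$ for every fixed vector $a$, we have
\begin{equation}\label{eq:step1}
\E|f(\bg)-f(\bg_\theta)|\le\int_0^\theta\E\big|\ip{\nabla f(\bg_t)}{\bg'_t}\big|\,dt\le\theta\cdot\E\|\nabla f(\bg)\|.
\end{equation}

\noindent\textbf{Step 2: Convexity.}
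We claim that $r\|\nabla f(x)\|\le\ip{\mu-x}{\nabla f(x)}$ for all $x$. For $x\in K$ both sides vanish. For $x\notin K$ we have $\nabla f(x)=-\|\nabla f(x)\|\,u$, where $u$ is the unit vector in the direction of $x-\Pi(x)$. Since $\mu+ru\in K$, inequality \eqref{eq:projection} gives $\ip{\mu+ru}{u}\le\ip{\Pi(x)}{u}\le\ip{x}{u}$. Hence $r\le\ip{x-\mu}{u}$, which proves the claim.

Now take expectations, and integrate by parts with $F(x)=(x_i-\mu_i)f(x)$ in each coordinate $i$:
\begin{equation}\label{eq:step2}
r\cdot\E\|\nabla f(\bg)\|\le\E\big[\ip{\mu-\bg}{\nabla f(\bg)}\big]=\E\big[f(\bg)\,(n-\ip{\bg}{\bg-\mu})\big].
\end{equation}

\noindent\textbf{Step 3: Conclusion.}
Combine \eqref{eq:step1} and \eqref{eq:step2}, and let $\lambda\to\infty$. By dominated convergence and the identity $\E[\ip{\bx}{\bx-\mu}]=\E[\|\bx-\mu\|^2]$,
\[
\E|K(\bg)-K(\bg_\theta)|\le\frac{\theta}{r}\cdot\vol(K)\cdot\Delta(K).
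\]
For any Borel set $B$, exchanging $\bg$ and $\bg_\theta$ gives
\[
\vol(K)\Prob[\bx_\theta\in B]=\E[K(\bg)B(\bg_\theta)]=\E[K(\bg_\theta)B(\bg)],
\]
whereas $\vol(K)\Prob[\bx\in B]=\E[K(\bg)B(\bg)]$. These two quantities differ by at most $\E|K(\bg)-K(\bg_\theta)|$. Dividing by $\vol(K)$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Choose $\theta\in[0,\pi/2]$ with $\sin\theta=\min\{1,4r\}$. Then $\theta\le\frac{\pi}{2}\sin\theta\le2\pi r$, so Lemma~\ref{lem:noise} gives $\dtv(\bx,\bx_\theta)\le2\pi\Delta(K)$. It remains to show that $\dtv(\bx,\bx_\theta)\ge(1-\vol(K))/4$.

\medskip
\noindent\textbf{Case 1: $4r\ge1$.} Here $\bx_\theta=\bh$, so $\dtv(\bx,\bx_\theta)=1-\vol(K)$ by \eqref{eq:tv}.

\medskip
\noindent\textbf{Case 2: $4r<1$.} Consider the slab $B=\{y:|\ip{y-\mu}{v}|\le r\}$. By \eqref{eq:sandwich}, the random variable $r-\ip{\bx-\mu}{v}$ is nonnegative. Its mean is $r$, so Markov's inequality gives $\Prob[\bx\in B]\ge1/2$. Given $\bx$, the variable $\ip{\bx_\theta}{v}$ is Gaussian with standard deviation $4r$, so
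\[
\Prob[\bx_\theta\in B]\le\frac{2r}{4r\sqrt{2\pi}}<\frac14.
\]
Hence $\dtv(\bx,\bx_\theta)\ge1/4$. \qed

\section{An $O(n/\eps^2)$-Sample Algorithm for Mixtures of Symmetric Convex Sets}\label{sec:mix}

\begin{algorithm}[ht]
\caption{$\NormTest(\calD,\eps)$}
\label{alg:norm}
\vspace{0.4em}
\textbf{Input:} Sample access to $\calD$, and $\eps\in(0,1]$\\
\textbf{Output:} ``un-truncated'' or ``truncated''
\begin{enumerate}
\item Set $\delta:=\eps/(8\pi)$ and $T:=\lceil120n/\delta^2\rceil$.
\item Draw $\by^{(1)},\dots,\by^{(T)}\sim\calD$ and compute $\bM:=\frac1T\sum_{j=1}^T\|\by^{(j)}\|^2$.
\item Answer ``truncated'' if $\bM<n-\delta/2$, and ``un-truncated'' otherwise.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:norm} draws $O(n/\eps^2)$ samples and spends $O(n)$ time on each.

\subsection{Useful Structural Results}

\begin{lemma}\label{lem:moment}
If $\calD\in\Mix$ and $\by\sim\calD$, then $\E[\|\by\|^4]\le(n+2)\E[\|\by\|^2]$.
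\end{lemma}

\begin{proof}
Both sides are linear in $\calD$, so we may assume $\calD=N(0,I_n)|_K$ with $K$ symmetric and convex. We must show that $\int_K(n+2-\|y\|^2)\|y\|^2\varphi(y)\,dy\ge0$. Use polar coordinates. Each ray from the origin meets $K$ in an initial segment, of length $\rho\in[0,\infty]$ say, and its contribution is a positive constant times
\[
\int_0^\rho(n+2-s^2)\,s^{n+1}e^{-s^2/2}\,ds=\Big[s^{n+2}e^{-s^2/2}\Big]_0^\rho\ge0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:test}
Let $\calD\in\Mix$ and $\by\sim\calD$. With probability at least $9/10$, $\NormTest(\calD,\eps)$ answers ``un-truncated'' if $\calD=N(0,I_n)$, and answers ``truncated'' if $\E[\|\by\|^2]\le n-\eps/(8\pi)$.
\end{proposition}

\begin{proof}
Write $\E[\|\by\|^2]=n-d$, so that $d=0$ in the first case and $\delta\le d\le n$ in the second. By Lemma~\ref{lem:moment},
\[
\Var\big[\|\by\|^2\big]\le(n+2)(n-d)-(n-d)^2=(n-d)(d+2)\le n(d+2).
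\]
Let $m=\max\{d,\delta\}$. In either case, a wrong answer requires $|\bM-\E[\bM]|\ge m/2$. By Chebyshev's inequality, and since $m\ge\delta$ and $\delta\le1$, this has probability at most
\[
\frac{4n(m+2)}{Tm^2}\le\frac{12n}{T\delta^2}\le\frac1{10}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix-informal}}

\begin{theorem}[Formal version of Theorem~\ref{thm:mix-informal}]\label{thm:mix}
For $\eps\in(0,1]$ and $\calD\in\Mix$, $\NormTest(\calD,\eps)$ takes $O(n/\eps^2)$ samples and $O(n^2/\eps^2)$ time. With probability at least $9/10$ it answers
\begin{enumerate}
\item ``un-truncated'' if $\calD=N(0,I_n)$;
\item ``truncated'' if $\dtv(\calD,N(0,I_n))\ge\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\calD$ as the mixture of $N(0,I_n)|_{\bK}$ over a random symmetric convex set $\bK$, and let $\by\sim\calD$. Every component has mean zero. By Theorem~\ref{thm:gap}, equation \eqref{eq:tv}, and convexity of total variation distance,
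\[
n-\E\big[\|\by\|^2\big]=\E[\Delta(\bK)]\ge\frac{\E[1-\vol(\bK)]}{8\pi}\ge\frac{\dtv(\calD,N(0,I_n))}{8\pi}.
\]
Both items now follow from Proposition~\ref{prop:test}.
\end{proof}

\section{An $O(n/\eps^2)$-Sample Algorithm for General Convex Sets}\label{sec:convex}

\begin{theorem}[Formal version of Theorem~\ref{thm:convex-informal}]\label{thm:convex}
For $\eps\in(0,1]$ and $\calD\in\Pconv$, $\PairTest(\calD,\eps)$ (Algorithm~\ref{alg:pair}) takes $O(n/\eps^2)$ samples and $O(n^2/\eps^2)$ time. With probability at least $9/10$ it answers
\begin{enumerate}
\item ``un-truncated'' if $\calD=N(0,I_n)$;
\item ``truncated'' if $\dtv(\calD,N(0,I_n))\ge\eps$.
\end{enumerate}
\end{theorem}

\begin{algorithm}[ht]
\caption{$\PairTest(\calD,\eps)$}
\label{alg:pair}
\vspace{0.4em}
\textbf{Input:} Sample access to $\calD$, and $\eps\in(0,1]$\\
\textbf{Output:} ``un-truncated'' or ``truncated''
\begin{enumerate}
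\item Let $\calD'$ be the distribution of $(\bx-\bx')/\sqrt2$ for independent $\bx,\bx'\sim\calD$.
\item Return $\NormTest(\calD',\eps)$, using two fresh samples from $\calD$ for each sample from $\calD'$.
\end{enumerate}
\end{algorithm}

\begin{proof}
The sample and time bounds are inherited from \NormTest. Let $\calD=N(0,I_n)|_K$, and put $\by=(\bx-\bx')/\sqrt2$ and $\bz=(\bx+\bx')/\sqrt2$. This change of variables is orthogonal, so $(\by,\bz)$ has density proportional to $K_z(y)\varphi(y)\varphi(z)$, where
\[
K_z:=\Big\{y\in\R^n:\frac{z+y}{\sqrt2}\in K\ \text{ and }\ \frac{z-y}{\sqrt2}\in K\Big\}.
\]
Each $K_z$ is symmetric and convex. Given $\bz=z$, the distribution of $\by$ is $N(0,I_n)|_{K_z}$, so $\calD'\in\Mix$.

If $\calD=N(0,I_n)$, then $\calD'=N(0,I_n)$. If $\dtv(\calD,N(0,I_n))\ge\eps$, then Theorem~\ref{thm:gap} and \eqref{eq:tv} give
\[
\E\big[\|\by\|^2\big]=\E\big[\|\bx-\E[\bx]\|^2\big]=n-\Delta(K)\le n-\frac{\eps}{8\pi}.
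\]
In both cases Proposition~\ref{prop:test} completes the proof.
\end{proof}

\begin{remark}[Unknown mean]
Translating $\calD$ does not change $\calD'$, and $N(a,I_n)|_K$ is a translate of $N(0,I_n)|_{K-a}$. So, without knowing $a$, \PairTest{} distinguishes $N(a,I_n)$ from $N(a,I_n)|_K$ for every convex $K$ whose $N(a,I_n)$-measure lies in $(0,1-\eps]$.
\end{remark}

\end{document}
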